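\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\Lo}{\mathcal{L}^{\circ}}
\newcommand{\Q}{\mathbb{Q}}

\title[NIP ordered fields with the exchange property]{O-minimality of NIP expansions of ordered fields with the exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every o-minimal structure has NIP and the exchange property. We prove the converse for expansions of the real field and, more generally, for definably complete expansions of ordered fields. This settles the field case of a question of Dolich, Miller and Steinhorn. It follows that a proper, definably complete, NIP expansion of an o-minimal field always enlarges the definable closure. The proof tests definable sets on rational points.
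\end{abstract}

\maketitle

\section{Introduction}

Two basic properties of o-minimal structures make no mention of the order. They have NIP, that is, every definable family of sets has finite VC-dimension, and their definable closure has the exchange property, which gives every definable set a dimension. The familiar tame expansions of the real field by a dense set keep only one of the two. Dense pairs \cite{vdd-dense} and expansions by a dense independent set \cite{dms2} have NIP \cite{gh, dms2}, but exchange fails in them. Expansions by a generic predicate \cite{cp, dms1} have exchange, but not NIP. All these structures have o-minimal open core, and Dolich, Miller and Steinhorn \cite{dms1} asked whether a structure with o-minimal open core that keeps both properties must be o-minimal. Block Gorman, Caulfield and Hieronymi \cite{bch} found a counterexample, an ordered vector space with additional linear maps. It has no multiplication, and to our knowledge the question has remained open for fields, including the real field. Here we show that for fields the answer is positive.

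\begin{defn}
Let $\cal R$ be an expansion of an ordered field. It has the \emph{exchange property} if, in every elementary extension,
$$b\in\dcl(Aa)\sm\dcl(A)\ \Longrightarrow\ a\in\dcl(Ab)$$
for all elements $a,b$ and sets $A$. It is \emph{definably complete} if every nonempty bounded definable subset of the field has a supremum. Its \emph{open core} is the structure generated by its open definable sets.
\end{defn}

\noindent Every expansion of the real field is definably complete, and so is every expansion of an ordered field with o-minimal open core. We prove the following.

\begin{theorem}\label{main}
Let $\cal R$ be a definably complete expansion of an ordered field. Then $\cal R$ is o-minimal if and only if it has NIP and the exchange property.
\end{theorem}

The forward direction is classical \cite{vdd-book}. In the converse no hypothesis can be dropped. The examples above show this for NIP, exchange and multiplication, and real closed valued fields show it for definable completeness. The closest earlier result that we know is Simon's theorem \cite{simon} that a definably complete dp-minimal expansion of a divisible ordered abelian group is o-minimal. Theorem \ref{main} assumes no bound on the dp-rank.

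A generic predicate adds definable sets without enlarging the definable closure. This cannot happen under NIP.

\begin{theorem}\label{thm-cor}
Let $\cal R$ be an o-minimal expansion of an ordered field $R$, and $\widetilde{\cal R}$ a definably complete NIP expansion of $\cal R$. Suppose that in every elementary extension of $\widetilde{\cal R}$, the two languages give the same definable closure to every set containing $R$. Then $\widetilde{\cal R}$ and $\cal R$ have the same definable sets.
\end{theorem}

Our argument has a loose parallel in Eleftheriou's counting theorem \cite{el} for dense pairs and dense independent sets. There a definable set is studied through its trace on the algebraic points, and ``contains'' is replaced by ``is dense in'': a set with many algebraic points is shown to be dense in an infinite semialgebraic set. We make two analogous moves in a structure whose definable sets are not known in advance. The Pila--Wilkie theorem and the cone decomposition of \cite{egh}, on which \cite{el} relies, are not used; NIP and exchange take their place.

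Two kinds of dense sets have to be excluded. Section \ref{sec-graphs} deals with functions whose graph is somewhere dense. We verify an identity between Jacobians at the integers, conclude from exchange that it holds on the whole field, and reach a contradiction by differentiating it. Section \ref{sec-sets} deals with sets $X$ that are dense and codense in an interval. We count the points of $X$ in affine images of a finite set of rational combinations. If $X$ contains one such image, then it meets every nearby translate of it, and so is dense in an interval of proportional length. But every infinite definable set contains such an image, and $X$ and its complement cannot both do so in many places.

Several ideas are borrowed. Proposition \ref{pattern} is a finite form of the argument by which Johnson \cite{j1} studies infinitesimals in dp-minimal fields, and the use of square roots in Proposition \ref{interval} follows his proofs of henselianity \cite{j2}. Lemma \ref{balls}(4) is a variant of the Baldwin--Saxl argument \cite{bs}. Recovering field operations from derivatives goes back to \cite{mp, opp}, and Proposition \ref{indep} adapts the usual argument with canonical bases and indiscernible sequences.

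\medskip
\noindent\textbf{Notation.} It suffices to prove Theorem \ref{main} for an elementary extension of $\cal R$. So we fix a $\kappa$-saturated, definably complete expansion $\cal K$ of an ordered field $K$, with NIP and the exchange property, where $\kappa$ is uncountable and larger than the language. Parameter sets and elementary substructures have size less than $\kappa$, and `definable' allows parameters. Because of the order, algebraic and definable closure agree. `Independent' and `dimension' refer to the pregeometry $\dcl$. We write $cl(X)$ for the topological closure of $X$, and $\Jac(R)$ for the Jacobson radical of a ring $R$. Our references for o-minimality and NIP are \cite{vdd-book} and \cite{guide}.

\section{The open core}\label{sec-core}

This section compares $\dcl$ with the definable closure of an o-minimal reduct of $\cal K$. We begin with a known consequence of exchange (see \cite{jy}).

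\begin{lemma}\label{uf}
If $Y\sub K$ is infinite and definable, then every element of $K$ is a quotient of two elements of $Y-Y$. Moreover, the finite members of a definable family of subsets of $K$ have bounded size.
\end{lemma}
\begin{proof}
Let $Y$ be $A$-definable and $z\in K$. Since $Y$ contains two elements independent over $Az$, the map $(y,y')\mapsto y+zy'$ is not injective on $Y^2$. This gives the first statement. That statement fails for finite $Y$, so finiteness is a first-order condition on the parameters, and saturation gives the bound.
\end{proof}

The second statement is called \emph{uniform finiteness}. It implies that dimension is definable in families \cite{hp}, and it allows us to apply the following.

\begin{fact}[{\cite[Theorem A]{dms1}}]\label{core}
A definably complete, uniformly finite expansion of a densely ordered group has o-minimal open core.
\end{fact}

Let $\Lo$ be the language with a predicate for each closed $\es$-definable set. The $\Lo$-reduct of $\cal K$ is an o-minimal expansion of the field $K$. We write $\dcl^\circ$ and $\dim^\circ$ for its definable closure and dimension, and call a tuple \emph{free} over $A$ if it is $\dcl^\circ$-independent over $A$.

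\begin{prop}\label{closed}
Let $A=\dcl(A)$. Every closed $A$-definable set is $\Lo_A$-definable. Hence a tuple is free over $A$ if and only if it lies in no nowhere dense $A$-definable set.
\end{prop}
\begin{proof}
Let $Z=\varphi(K^n,b)$ be closed and nonempty, with $b$ from $A$. For every $b'$ such that $\varphi(K^n,b')\ne\es$, let $u_{b'}(x)$ be the distance from $x$ to that set. These functions are $1$-Lipschitz.

Suppose that $u_b(\bar x)=(u_b(x_1),\dots,u_b(x_N))$ is free over $\bar x=(x_1,\dots,x_N)$. Let $E$ be the closure of the set of all pairs $(\bar x',u_{b'}(\bar x'))$. It is $\Lo$-definable, so its fiber over $\bar x$ has interior. By the Lipschitz condition, this fiber is the closure of the set of all $u_{b'}(\bar x)$. If it contains a box with center $(t_1,\dots,t_N)$, then the conditions $u_{b'}(x_i)<t_i$ are satisfied in all $2^N$ patterns as $b'$ varies. So NIP bounds $N$.

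Choose $\bar x$ with $N$ maximal, and set $c=(\bar x,u_b(\bar x))$. If $x\in K^n$ is free over $c$, then $u_b(\bar x)$ stays free over $\bar xx$, so $u_b(x)\in\dcl^\circ(cx)$ by maximality. By compactness, there are finitely many $\Lo_c$-definable functions $h_i$ such that, outside a nowhere dense $\Lo_c$-definable set, $u_b(x)$ is always one of the $h_i(x)$. Take an $\Lo_c$-cell decomposition whose open cells avoid that set, and such that on each of them the $h_i$ are continuous and any two agree everywhere or nowhere. Each set $\{u_b=h_i\}$ is open and closed in such a cell. Cells are definably connected in the open core, so $u_b$ equals a single $h_i$ on each open cell. By continuity $u_b$ is $\Lo_c$-definable, and so is its zero set $Z$. The $\Lo$-reduct eliminates imaginaries, and the canonical parameter of $Z$ lies in $\dcl(b)\sub A$.
\end{proof}

If some definable function has a dense graph, then a single element can define a long free tuple. The next proposition says that such a tuple stays free under independent extensions of the base.

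\begin{prop}\label{indep}
Let $A\sub A'$ be $\dcl$-closed, $y\in K\sm A'$, and $a$ a tuple from $\dcl(Ay)$ which is free over $A$. Then $a$ is free over $A'$.
\end{prop}
\begin{proof}
Write $a=\gamma(y)\in K^m$ with $\gamma$ definable over $A$, and suppose that $a$ is not free over $Ac$, for a finite tuple $c$ from $A'$. Let $y_1,y_2,\dots$ be realizations of $\tp(y/Ac)$ which are independent and indiscernible over $Ac$, and set $a_i=\gamma(y_i)$. The numbers $\dim^\circ(a_{n+1}/Aa_1\dots a_n)$ do not increase, and the first $N$ of them sum to at most $|c|+N(m-1)$. So they are eventually equal to some $e<m$.

Take $n$ large, $B=(a_1,\dots,a_n)$ and $B'=(a_{n+1},\dots,a_{2n})$. Then $a_{2n+1}$ has $\dim^\circ$ equal to $e$ over each of $AB$, $AB'$ and $ABB'$. Let $u$ consist of $e$ of its coordinates, free over $ABB'$, and let $v$ be another coordinate. There are $\Lo_A$-definable functions $f,f'$ with $v=f(B,u)=f'(B',u)$. As $u$ is free over $ABB'$, the functions $f(B,-)$ and $f'(B',-)$ are continuous and equal on an open box $Q\ni u$. If $u'\in Q$ is independent over $Ay_1\dots y_{2n}$, then
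$$f(B,u')\in\dcl(Ay_1\dots y_nu')\cap\dcl(Ay_{n+1}\dots y_{2n}u')=\dcl(Au').$$
By compactness there are $A$-definable functions $h_1,\dots,h_N$ such that
\begin{equation}\label{branch}
\dim\{u'\in Q: f(B,u')\ne h_i(u')\text{ for all }i\}<e.
\end{equation}

Let $\Gamma$ be the union of the graphs of $f(B,-)|_Q$, over all tuples $B$ and open boxes $Q$ such that this function is continuous and \eqref{branch} holds. Then $\Gamma$ is $A$-definable and contains $(u,v)$. Its fibers over $K^e$ have at most $N$ points. Indeed, $N+1$ graphs that are distinct over a point stay distinct over a box, and a box has dimension $e$, contrary to \eqref{branch}. In any open box of $K^e$, choose a point whose fiber is as large as possible. Near that point $\Gamma$ is a finite union of graphs of continuous functions. So $\Gamma$ is nowhere dense. By Proposition \ref{closed}, $(u,v)$ is not free over $A$, although $a_{2n+1}$ is.
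\end{proof}

\section{Dense graphs}\label{sec-graphs}

Our aim here is the following theorem.

\begin{theorem}\label{graphs}
The graph of every definable function $g:K\to K$ is nowhere dense.
\end{theorem}

The example to keep in mind is a derivation of $K$. It has a dense graph, and it violates exchange because its constants form an infinite proper subfield. Starting from an arbitrary $g$, we will construct the set that plays the role of the constants.

\subsection{Differentials}

Let $A=\dcl(A)$. Choose a $\dcl^\circ$-basis of $K$ over $A$, and let $\Omega_A$ be the $K$-vector space with one basis vector $db$ for each of its elements $b$. Every $a\in K$ has the form $h(b_1,\dots,b_n)$, where $h$ is $\Lo_A$-definable and $C^2$ near $(b_1,\dots,b_n)$. Set $da=\sum\partial_ih(b_1,\dots,b_n)\,db_i$. The following properties are standard consequences of smooth cell decomposition and the chain rule (compare \cite{fk}).

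\begin{fact}\label{diff}
\begin{enumerate}
\item If $h$ is $\Lo_A$-definable and $C^1$ near $a=(a_1,\dots,a_n)$, then $d(h(a))=\sum\partial_ih(a)\,da_i$.
\item The vectors $da_1,\dots,da_n$ are linearly independent if and only if the tuple $(a_1,\dots,a_n)$ is free over $A$.
\item For $A\sub A'$, the rule $da\mapsto da$ defines a linear map $\Omega_A\to\Omega_{A'}$, whose kernel is spanned by the $da$ with $a\in A'$.
\item There is an additive map $d:\Omega_A\to\bigwedge^2\Omega_A$ with $d(a\,da')=da\wedge da'$.
\end{enumerate}
\end{fact}

Let $V_A(y)\sub\Omega_A$ be the span of the $da$ with $a\in\dcl(Ay)$. By Proposition \ref{indep}, $V_A(y)$ injects into $\Omega_{A'}$ whenever $y\notin A'$. In particular,
\begin{equation}\label{disjoint}
V_A(y)\cap V_A(y')=0\quad\text{if $y,y'$ are independent over $A$.}
\end{equation}

\subsection{Jacobians}

Until the end of this section, suppose that the graph of $g$ is somewhere dense. Let $\cal G$ be the family of all functions $\lambda x+\beta$ and $g(\lambda x+\beta)$. Choose $\gamma=(\gamma_1,\dots,\gamma_m):K\to K^m$, with all $\gamma_i\in\cal G$ and with somewhere dense image, so that $m$ is maximal. A maximum exists by NIP: if the image is dense in a box with center $t$, then the conditions $\gamma_i(x)<t_i$ are satisfied in all $2^m$ patterns. By assumption, $m\ge2$.

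Fix a $\dcl$-closed set $M$ over which $g$ and $\gamma$ are defined, and let
$$X=\{u\in K:\gamma(u)\text{ is free over }M\}.$$
This set is type-definable over $M$, nonempty by saturation, and disjoint from $M$. So it has elements outside the definable closure of any parameter set.

Let $s\ne0$, and let $u,v\in X$ be independent over $Ms$. Suppose that $A\supseteq M$ is $\dcl$-closed, contains $s$ and $v-su$, and does not contain $u$; the set $\dcl(M,s,v-su)$ is the least example. By Proposition \ref{indep}, both $\gamma(u)$ and $\gamma(v)$ are free over $A$. Each $\gamma_i(v)$ is the value at $u$ of an $A$-definable member of $\cal G$. So by the maximality of $m$ and Proposition \ref{closed}, $\gamma(v)$ lies in $\dcl^\circ(A\gamma(u))$. Hence there is a unique invertible matrix $J_s(u,v)$ with
\begin{equation}\label{jac}
d\gamma(v)=J_s(u,v)\,d\gamma(u)\quad\text{in }\Omega_A^m.
\end{equation}
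Comparison with the least $A$ shows that this matrix does not depend on $A$, and that its entries lie in $\dcl(Msuv)$.

\begin{lemma}\label{twovar}
Let $u,u',v\in X$ be independent over $Mss'$, where $s,s'\ne0$.
\begin{enumerate}
\item $J_s(u',v)J_{s'}(u,u')=J_{ss'}(u,v)$.
\item If $A\supseteq M$ is $\dcl$-closed, contains $s$, $s'$ and $v-su-s'u'$, and $u,u'$ are independent over $A$, then in $\Omega_A^m$
$$d\gamma(v)=J_s(u,v)\,d\gamma(u)+J_{s'}(u',v)\,d\gamma(u').$$
\item If $A\supseteq M$ is $\dcl$-closed, contains $v-uu'$, and $u,u'$ are independent over $A$, then in $\Omega_A^m$
$$d\gamma(v)=J_{u'}(u,v)\,d\gamma(u)+J_{u}(u',v)\,d\gamma(u').$$
\item If $s+s'\ne0$, then $J_{s+s'}(u,v)=J_s(u,v)+J_{s'}(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply \eqref{jac} three times over $\dcl(M,s,s',u'-s'u,v-su')$. This set contains none of $u,u',v$, by counting dimensions.

In (2) and (3), the difference of the two sides vanishes over $\dcl(Au')$ and over $\dcl(Au)$, by \eqref{jac}. So its components lie in $V_A(u')\cap V_A(u)$, which is zero by \eqref{disjoint}.

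For (4), take the identity (2) over $\dcl(M,s,s',v-su-s'u')$, and add $u'-u$ to the base. The new base contains $v-(s+s')u$ but not $u$. By \eqref{jac},
$$J_{s+s'}(u,v)=J_s(u,v)+J_{s'}(u',v)J_1(u,u'),$$
and (1) applies to the last term.
\end{proof}

In the next lemma we pass from the integers to the whole field.

\begin{lemma}\label{scalar}
$J_s(u,v)=sJ_1(u,v)$ for all $s\ne0$ and all $u,v\in X$ independent over $Ms$.
\end{lemma}
\begin{proof}
The truth of this identity depends only on $s$. Indeed, if $u',v'\in X$ are independent over $Msuv$, then by Lemma \ref{twovar}(1)
$$J_s(u',v')=J_1(v,v')J_s(u,v)J_1(u',u),$$
and likewise with $1$ in place of $s$. Any two pairs can be compared in this way with a third. Let $C$ be the set of $s\ne0$ for which the identity holds.

We claim that $C$ is definable. The triples $(s,u,v)$ for which $J_s(u,v)$ is defined form a type-definable set. Each of them satisfies a formula
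$$\gamma(v)=h(c(s,v-su),\gamma(u)),$$
where $h$ is $\Lo$-definable and $c$ is $M$-definable. For every such triple satisfying this formula, $J_s(u,v)$ is the Jacobian of $h(c(s,v-su),-)$ at $\gamma(u)$. By compactness finitely many formulas suffice, so $J$ is the restriction of a definable map. Thus $C$ and $K^\times\sm C$ are both projections of type-definable sets, which proves the claim.

By Lemma \ref{twovar}(4), $C$ contains every positive integer, and $C\cup\{0\}$ is closed under differences. By Lemma \ref{twovar}(1), $C$ is closed under quotients. Lemma \ref{uf} now gives $C=K^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
Take $z,u,u',v\in X$ independent over $M$, and let $N=\dcl(Mz)$. For $w\in\{u,u',v\}$ set
$$\omega_w=J_1(w,z)\,d\gamma(w)\in\Omega_N^m.$$
The entries of $J_1(w,z)$ lie in $\dcl(Nw)$, so the components of $d\omega_w$ lie in $\bigwedge^2V_N(w)$. We use the same notation for images over a larger base.

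First let $A=\dcl(N,v-u-u')$. Multiplying the identity of Lemma \ref{twovar}(2) by $J_1(v,z)$ gives $\omega_v=\omega_u+\omega_{u'}$ over $A$, and hence
$$d\omega_v=d\omega_u+d\omega_{u'}.$$
The elements $u,u',v$ are pairwise independent over $A$. Contract the last identity with a linear functional that vanishes on $V_A(u')$. The contraction of $d\omega_u$ then has components in $V_A(u)\cap V_A(v)=0$. By \eqref{disjoint}, the functional can be chosen arbitrarily on $V_A(u)$, so $d\omega_u=0$ over $A$. Likewise $d\omega_{u'}=0$, and then $d\omega_v=0$. Since each $V_N(w)$ injects into $\Omega_A$, all three vanish already over $N$.

Next let $A=\dcl(N,v-uu')$. By Lemmas \ref{twovar}(3) and \ref{scalar}, we have $\omega_v=u'\omega_u+u\omega_{u'}$ over $A$. Differentiating,
$$0=du'\wedge\omega_u+du\wedge\omega_{u'}.$$
Contract with a functional that vanishes on $V_A(u)$ and sends $du'$ to $1$. It follows that every component of $\omega_u$ is a multiple of $du$. But these $m\ge2$ components are linearly independent, a contradiction.
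\end{proof}

\section{Dense and codense sets}\label{sec-sets}

We now exclude definable sets that are dense and codense in an interval. The main idea is to attach to such a set a ring $R$, whose elements are the translations that almost preserve the number of its points in suitable finite configurations. We show that $R$ has fraction field $K$ and finitely many maximal ideals. Theorem \ref{graphs} and the existence of square roots then force $R$ to contain an interval.

\subsection{Point counting}

We first show that infinite definable sets contain all finite patterns.

\begin{lemma}\label{transl}
Let $Z_1,\dots,Z_l\sub K$ be infinite definable sets.
\begin{enumerate}
\item There are $\delta_i\in K$ such that $\bigcap_i(Z_i+\delta_i)$ is infinite.
\item There is $\epsilon\ne0$ such that every $Z_i\cap(Z_i-\epsilon)$ is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Work over parameters defining the $Z_i$. Take independent $z_i\in Z_i$, and let $\delta_i=z_1-z_i$. Then $z_1$ lies in $Z=\bigcap(Z_i+\delta_i)$ and is not definable over the $\delta_i$, which proves (1). For (2), take $z,z'\in Z$ independent over the $\delta_i$, and let $\epsilon=z'-z$. The same reasoning shows that $Z\cap(Z-\epsilon)$ is infinite.
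\end{proof}

\begin{prop}\label{pattern}
Let $Y\sub K$ be infinite and definable, and $S\sub K$ finite. Then $y+\epsilon S\sub Y$ for some $y\in K$ and $\epsilon\ne0$.
\end{prop}
\begin{proof}
Suppose not. After translating $S$, we may assume that $0\notin S$. Given finitely many translates of $Y$, consider the infinite pieces $Z$ into which they cut $Y$. By Lemma \ref{transl}(2), applied to the sets $r^{-1}Z$, there is $\epsilon\ne0$ such that $Z\cap(Y-r\epsilon)$ is infinite for every such $Z$ and every $r\in S$. No point of $Z$ lies in all the sets $Y-r\epsilon$, so $Z\sm(Y-r\epsilon)$ is infinite for some $r\in S$. Adding these $|S|$ translates therefore at least doubles the number of infinite pieces. So for every $n$, some $n|S|$ translates cut $Y$ into at least $2^n$ pieces. By the Sauer--Shelah lemma, this contradicts NIP.
\end{proof}

Fix a finite nonempty collection $\cal X$ of definable subsets of $K$, and let $\cal F$ be the family of functions
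$$x\mapsto 1_X(\lambda x+\beta),\qquad X\in\cal X,\ \lambda\in K^\times,\ \beta\in K.$$
This family has finite VC-dimension, and it is closed under affine substitutions.

\begin{fact}[\cite{haussler}]\label{packing}
For every real $\theta>0$ there is $N$ with the following property. For every finite $S\sub K$, there are $F_1,\dots,F_N\in\cal F$ such that each $F\in\cal F$ differs from some $F_i$ on at most $\theta|S|$ points of $S$.
\end{fact}

\begin{lemma}\label{count}
For every real $\eta>0$ there is a finite nonempty $\Phi\sub\Q$ such that
$$\#\{r\in\Phi:F(r+1)\ne F(r)\}\le\eta|\Phi|\quad\text{for all }F\in\cal F.$$
\end{lemma}
\begin{proof}
Let $\theta=\eta/6$, and take $N$ from Fact \ref{packing}. Let $S=\{1,\dots,L\}$ with $L\ge N^N/\theta$, and take $F_1,\dots,F_N$ for this $S$. Write $\rho(F,G)$ for the proportion of $S$ on which $F$ and $G$ differ, and $F^c(x)=F(x+c)$. For integers $0\le c\le N^N$, we have $\rho(F^c,G^c)\le\rho(F,G)+\theta$.

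For each such $c$ and each $i$, choose $j$ with $\rho(F_i^c,F_j)\le\theta$. Two values $c<c'$ give the same map $i\mapsto j$, and then $\rho(F_i^c,F_i^{c'})\le2\theta$ for all $i$. Hence $\rho(F^c,F^{c'})\le6\theta$ for all $F\in\cal F$. With $e=c'-c$, this says that $\rho(F,F^e)\le\eta$ for all $F\in\cal F$. Applying it to $F(x/e)$, we see that $\Phi=\{1/e,\dots,L/e\}$ works.
\end{proof}

\subsection{Rings of periods}

The next definition expresses, by a finite condition, that $a$ is a period whenever the elements of $W$ are.

\begin{defn}
Let $W\sub K^\times$ be finite and nonempty, and $C$ a positive integer. The set $B_C(W)$ consists of those $a\in K$ for which there are $z_1,\dots,z_C\in K$ and $w_1,\dots,w_C\in W$ such that, for every $F\in\cal F$,
$$F(z_i+w_i)=F(z_i)\text{ for all }i\ \Longrightarrow\ F(a)=F(0).$$
\end{defn}

This set is definable. It grows with $C$ and $W$, it shrinks when $\cal X$ is enlarged, and it contains $W\cup\{0\}$.

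\begin{lemma}\label{balls}
\begin{enumerate}
\item $\lambda B_C(W)=B_C(\lambda W)$ for $\lambda\ne0$.
\item $B_C(W)-B_{C'}(W)\sub B_{C+C'}(W)$.
\item If $W'\sub B_C(W)$, then $B_{C'}(W')\sub B_{CC'}(W)$.
\item There are $d,C_0\ge1$ such that among any distinct $u_0,\dots,u_d\in K^\times$, some $u_i$ lies in $B_{C_0}(\{u_j:j\ne i\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three statements follow by applying the definition to dilates and translates of $F$. For (4), let $C_0=d2^{d+1}$, and write $u_I=\sum_{i\in I}u_i$. If the statement fails, then for each $i$ there is $F_i\in\cal F$ with $F_i(u_i)\ne F_i(0)$, but $F_i(u_I+u_j)=F_i(u_I)$ for all $I$ and all $j\ne i$. Then $F_i(u_I)\ne F_i(0)$ if and only if $i\in I$. For large $d$ this contradicts NIP.
\end{proof}

Given $W$ and $\eta$, take $\Phi$ from Lemma \ref{count}, and let
$$y_{W,\eta}=\sum_{w\in W}r_ww,$$
where the $r_w$ are chosen uniformly and independently at random from $\Phi$.

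\begin{lemma}\label{random}
Let $y=y_{W,\eta}$, $F\in\cal F$ and $a\in B_C(W)$. Then $F(y+a)\ne F(y)$ with probability at most $C\eta$.
\end{lemma}
\begin{proof}
Let $z_i,w_i$ witness that $a\in B_C(W)$. If $F(y+a)\ne F(y)$, then $F(y+z_i+w_i)\ne F(y+z_i)$ for some $i$. Fixing all coefficients except that of $w_i$, we see from Lemma \ref{count} that each of these $C$ events has probability at most $\eta$.
\end{proof}

Let $M$ be an elementary substructure over which the members of $\cal X$ are defined. We call the sets $B_C(W)$ with $W\sub M^\times$ \emph{balls}, and write $R=R(\cal X,M)$ for their union. The union is directed, so by saturation every definable subset of $R$ lies in a ball.

\begin{lemma}\label{ring}
The set $R$ is a ring containing $M$, with finitely many maximal ideals. There is an infinite ball $B$ such that every $S\sub K$ of size less than $\kappa$ satisfies $\lambda S\sub B$ for some $\lambda\ne0$. In particular, $R$ has fraction field $K$, and $\Jac(R)\ne0$ unless $R=K$.
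\end{lemma}
\begin{proof}
By Lemma \ref{balls}(1)--(3), $R$ is an additive group, and $B_C(W)B_{C'}(W')\sub B_{CC'}(WW')$, so $R$ is a ring. Moreover, $B_C(W)\sub aR$ whenever $W\sub aR$. Suppose that $\mathfrak p_0,\dots,\mathfrak p_d$ are distinct maximal ideals. Choose $a_i$ lying in $\mathfrak p_i$ and in none of the others, and let $u_i=\prod_{j\ne i}a_j$. Then $u_j\in a_iR$ for $j\ne i$, but $u_i\notin a_iR$. This contradicts Lemma \ref{balls}(4).

Take $n$ elements of $M^\times$. By Lemma \ref{balls}(4), every set of $d+1$ of them is obtained from a set $W$ of $d$ of them by adding an element of $B_{C_0}(W)$. So one of these balls has at least $\binom{n}{d+1}/\binom nd=\frac{n-d}{d+1}$ elements. By uniform finiteness, some ball $B'$ is infinite. Let $B$ be a ball containing $B'-B'$. Proposition \ref{pattern}, applied to $B'$ and $S\cup\{0\}$, gives the required $\lambda$ for finite $S$, and saturation gives it in general. Finally, if $R\ne K$ then its maximal ideals are nonzero, and hence so is their intersection.
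\end{proof}

The elements of $R$ control additive translations. We also need them to control multiplicative ones.

\begin{prop}\label{mult}
Suppose that $R\ne K$, and let $Y\in\cal X$ be infinite. There is $\lambda\ne0$ such that $(1+x)Y$ meets $Y$ for every $x\in\lambda R$.
\end{prop}
\begin{proof}
By saturation, it suffices to prove this with a single ball $B'$ in place of $R$. Let $B=B_D(V)$ be the ball of Lemma \ref{ring}, and take $0\ne\lambda_0\in\Jac(R)$. The definable set
$$\{b'/(1+\lambda_0bb'):b\in B,\ b'\in B'\}$$
is contained in $R$, and hence in a ball $B_C(W)$. Note that it contains $B'$, as $0\in B$.

Let $\eta<1/(2CD)$. Let $y,y'$ be independent copies of the random variable $y_{V,\eta}$, and $S$ their finite range. By Proposition \ref{pattern}, there are $y_0$ and $\epsilon\ne0$ with $y_0+\epsilon(S+S)\sub Y$. Let $\Sigma=S\cup(S+y_0/\epsilon)$. Choose $0\ne b\in B$ with $b\lambda_0\Sigma W\sub B$, and set $\lambda=\lambda_0b$. Now take $x\in\lambda B'$, and let $x'=x/(1+x)$. Both $x$ and $x'$ lie in $\lambda B_C(W)$, so by Lemma \ref{balls},
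$$x\Sigma\cup x'\Sigma\sub B_{CD}(V).$$

Set $F(s)=1_Y(y_0+\epsilon s)$, $a=xy_0/\epsilon$ and $F'(s)=F(a+(1+x)s)$. We always have $F(y+y')=1$. Fix $y'$, and apply Lemma \ref{random} to $y$ with the shift $xy'+a\in x\Sigma$. It shows that
$$F(y+(1+x)y'+a)=1$$
with probability greater than $1/2$. The left side equals $F'(y'+y-x'y)$, since $(1+x)(1-x')=1$. Next fix $y$, and apply Lemma \ref{random} to $y'$ with the shift $x'y$. It shows that
$$F'(y'+y-x'y)=F'(y'+y)$$
with probability greater than $1/2$. Hence $F'(s)=1$ for some $s\in S+S$. This says that $(1+x)(y_0+\epsilon s)\in Y$, while $y_0+\epsilon s\in Y$.
\end{proof}

\subsection{From density to containment}

Let $\cal O$ be the convex hull of $M$ in $K$. Theorem \ref{graphs} enters through the following lemma.

\begin{lemma}\label{gauge}
For every $x\in\cal O$, the closure of $\{s\in R:sx\in R\}$ contains $1$.
\end{lemma}
\begin{proof}
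Let $B$ be as in Lemma \ref{ring}. The $M$-definable function
$$h(x)=\sup\{\min(1,|s|):s\in B,\ sx\in B\}$$
is positive everywhere. By Theorem \ref{graphs} and Fact \ref{core}, over some interval the closure of the graph of $1/h$ is a finite union of graphs of continuous functions. So $h>c$ on an interval $I$, for some $c>0$, and we may take $c$ and the endpoints of $I$ in $M$. Every $x\in\cal O$ has the form $\alpha x'+\beta$, with $x'\in I$ and $\alpha,\beta\in M$. Hence there is $s_0\in R$ with $|s_0|>c$ and $s_0x\in R$.

The infinite closed set $cl(B)$ also contains an interval with endpoints in $M$, so $\cal O\sub cl(R)$. In particular, $1/s_0\in cl(R)$. The set in the statement contains $s_0R$, and the result follows.
\end{proof}

\begin{lemma}\label{idem}
Let $\lambda\ne0$ and $|x|\le|\lambda|$. There is $t>1/2$ in $K$ such that $t(1-t)\in\lambda R$ and $tx\in\lambda R$.
\end{lemma}
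\begin{proof}
Let $\mathfrak p_1,\dots,\mathfrak p_l$ be the maximal ideals of $R$ whose localizations do not contain $\cal O$. If $l=0$, then $\cal O\sub R$, and $t=1$ works. Otherwise let $R'=\bigcap_iR_{\mathfrak p_i}$, so that $\cal O\cap R'\sub R$. The $\mathfrak p_i$ are nonzero and $R$ has fraction field $K$, so there is a nonzero $\epsilon\in\bigcap\mathfrak p_i$ with $\epsilon,\epsilon x\in\lambda R$.

Choose $x_i\in\cal O\sm R_{\mathfrak p_i}$. Every $s\in R$ with $sx_i\in R$ lies in $\mathfrak p_i$. By Lemma \ref{gauge}, and taking products, $\bigcap\mathfrak p_i$ has elements arbitrarily close to $1$. Let $1-\theta$ be such an element, with $|\theta/\epsilon|<\min(|\lambda|,1/2)$, and set
$$t=\frac{\epsilon}{\epsilon+\theta}.$$
Since $\epsilon+\theta$ is a unit of $R'$, we have $t\in\epsilon R'$ and $1-t\in R'$. Also $2/3<t<2$ and $|1-t|\le2|\lambda|$. So $t(1-t)/\lambda$ and $tx/\lambda$ both lie in $\cal O\cap R'$.
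\end{proof}

\begin{prop}\label{interval}
The ring $R$ contains an interval around $0$.
\end{prop}
\begin{proof}
We may assume that $R\ne K$. Take $B$ as in Lemma \ref{ring} and $0\ne\lambda_0\in\Jac(R)$, and set
$$Y_0=\{1+(\lambda_0b)^2:b\in B\},\qquad Y=\{y^2:y\in Y_0\}.$$
Thus $Y_0$ is an infinite set of positive elements of $1+\Jac(R)$. Let $M_1$ be an elementary substructure containing $M$ and $\lambda_0$, and let $R_1=R(\cal X\cup\{Y\},M_1)$.

There is $\lambda'\ne0$ with $\lambda'M_1\sub B$, and then $\lambda'R_1\sub R$ by Lemma \ref{balls}. In particular, $R_1\ne K$. Let $\lambda''$ be given by Proposition \ref{mult} for $R_1$ and $Y$, and choose a nonzero $\lambda\in\lambda'R_1\cap\lambda''R_1$.

Let $|x|\le|\lambda|$, and take $t$ from Lemma \ref{idem}, applied to $R_1$. Then
$$(2t-1)^2=1-4t(1-t)\in1+\lambda R_1.$$
So $(2t-1)^2y^2=y'^2$ for some $y,y'\in Y_0$. Since $2t-1$, $y$ and $y'$ are positive, $2t-1=y'/y$. Therefore $t=(y+y')/2y$ is a unit of $R$. As $tx\in\lambda R_1\sub R$, we conclude that $x\in R$.
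\end{proof}

We can now prove both theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X\sub K$ be definable. If its boundary is finite, then $X$ is a finite union of points and intervals, by definable completeness. Otherwise, by Fact \ref{core}, $X$ is dense and codense in some interval $I$. We show that this is impossible.

Apply Proposition \ref{interval} with $\cal X=\{X\}$. Some ball $B_C(W)$ contains an interval $(-c,c)$. Let $\eta<1/C$, let $S$ be the range of $y_{W,\eta}$, and for $\epsilon\ne0$ set
$$P_\epsilon=cl\{x\in K:x+\epsilon S\sub X\}.$$
If $x+\epsilon S\sub X$ and $|x'-x|<c|\epsilon|$, then $x'+\epsilon S$ meets $X$, by Lemma \ref{random} for $F(s)=1_X(x+\epsilon s)$. Hence
\begin{equation}\label{meets}
x'+\epsilon S\text{ meets $X$, for every }x'\in P_\epsilon.
\end{equation}
By Fact \ref{core} and uniform finiteness, there is $N$ such that every $P_\epsilon$ has fewer than $N$ boundary points.

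Choose disjoint intervals $I_1<\dots<I_{2N}$ inside $I$. Let $Z_i=I_i\cap X$ for odd $i$, and $Z_i=I_i\sm X$ for even $i$. These sets are infinite. By Lemma \ref{transl}(1) and Proposition \ref{pattern}, there are a single $\epsilon\ne0$ and points $x_i\in I_i$ with $x_i+\epsilon(S\cup\{0\})\sub Z_i$. Then $x_i\in P_\epsilon$ for odd $i$, whereas $x_i\notin P_\epsilon$ for even $i$, by \eqref{meets}. So $P_\epsilon$ has a boundary point in each of the $N$ disjoint intervals $[x_{2j-1},x_{2j}]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cor}]
After naming the elements of $R$, the structure $\widetilde{\cal R}$ has the exchange property, so it is o-minimal by Theorem \ref{main}. Suppose inductively that its definable subsets of $R^n$ are definable in $\cal R$. By compactness, a function $R^n\to R$ definable in $\widetilde{\cal R}$ agrees at each point with one of finitely many functions definable in $\cal R$. By the inductive hypothesis, it is then definable in $\cal R$. Cell decomposition now gives the statement for subsets of $R^{n+1}$.
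\end{proof}

We end with a comment on fields that are not ordered.

\begin{remark}
The first two subsections of this section use neither the order nor definable completeness. With algebraic closure in place of $\dcl$, they apply to every expansion of a field of characteristic $0$ with NIP and the exchange property. This suggests asking whether every such expansion of $\Q_p$ is $P$-minimal. Our proof does not answer this question, since Section \ref{sec-graphs} depends on the o-minimality of the open core.
\end{remark}

\end{document}
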